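# Kesten's amenability criterion for products of random positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study products $M_{0,n}=M_0\cdots M_{n-1}$ of i.i.d. nonnegative matrices indexed by a finitely generated group $G$, whose rows are independent and identically distributed up to translation. These are the quenched mean operators of branching processes in random environment with type space $G$, and the transfer operators of directed polymers on $G$. In finite dimension, the entries of a product of positive matrices grow at the same exponential rate as its total mass. We prove that, under a centering condition, this remains true if and only if $G$ is amenable, whatever the strength of the disorder. We also give the criterion without centering, and a version for subgroups. On the way, we show that the Derrida–Spohn formula for the Lyapunov exponent extends to every finitely generated group. As applications, on every nonamenable group the directed polymer is ballistic at all temperatures, and the branching process has a phase of global survival with local extinction.

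## 1. Introduction

### 1.1. General introduction

Furstenberg and Kesten [FK] proved that, under suitable bounds on the entries, a product of random positive $d\times d$ matrices satisfies
$$\lim_{n\to\infty}\frac1n\log M_{0,n}(x,x)=\lim_{n\to\infty}\frac1n\log \sum_y M_{0,n}(x,y). \tag{1.1}$$
Hennion [He] showed under weak assumptions that the product is asymptotically of rank one. Ligonnière [L1] obtained such an approximation on an arbitrary measurable space from a Doeblin minoration, and used it in [L2] to study Galton–Watson processes in random environment with infinitely many types. For such a process, the left side of (1.1) governs the survival of a given type, and the right side governs the survival of the population.

Under the assumptions of [L1], the normalized rows of $M_{0,n}$ converge in distribution for the total variation norm, so that mass does not escape to infinity. These assumptions exclude spatially homogeneous models with local dispersal on an infinite graph, in which distant rows have disjoint supports. We ask when (1.1) holds for such models.

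Without randomness, the answer is Kesten's theorem [Ke]: the transition matrix of a symmetric irreducible aperiodic random walk on a group satisfies (1.1) if and only if the group is amenable. Non-symmetric walks are treated by Day [Da] and by Dougall and Sharp [DoS]. For the consequences on branching random walks, see [BZ]. Stadlbauer [St] extended the criterion to group extensions of Markov shifts, and Yang, Chen, Lin and Zhou [YCLZ] to group extensions of random shifts. In all these works on groups, the weights do not depend on the position in the group, so each operator commutes with translations.

Here the environment varies in both space and time, and only its law is invariant. This is the directed polymer model, studied on general graphs in [CSZ]. The deterministic theory can be applied to the averaged matrix, but it says nothing about (1.1) when the disorder is strong. For instance, with Gaussian disorder at inverse temperature $\beta$, it bounds the left side of (1.1) by $\beta^2/2$ minus a constant, whereas both sides are $O(\beta)$. The mass is then carried by paths selected by the environment, and one must show that these paths cannot return to their starting point at a subexponential cost.

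Our main result is that Kesten's criterion holds at every disorder strength. Its proof uses a second result, an exact formula for the Lyapunov exponent in terms of fractional moments of the entries. This formula is due to Derrida and Spohn on directed trees [DeS, BPP]. On $\mathbb Z^d$ it was proved by Comets and Vargas [CV], see also [LW], by an argument which requires subexponential volume growth. We prove it on all finitely generated groups.

Several tools are borrowed. The use of rare large values of the partition function is inspired by the work of Junk and Lacoin on $\mathbb Z^d$ [JL1, JL2]. We also use the spine construction [LPP, Bi] and the path switching of Karlin and McGregor [KM]. The amenable half of the criterion adapts an averaging argument from [Ro, DoS].

### 1.2. Framework and notations

Let $G$ be a group with identity $e$, generated by a finite symmetric set $S$ containing $e$. We write $B_n=S^n$ for the ball of radius $n$. Let $\mathcal M$ be the cone of finitely supported nonnegative functions on $G$, seen as measures. For $p>0$ and $A\subset G$, we set
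$$\|f\|_p=\Big(\sum_x |f(x)|^p\Big)^{1/p},\qquad f(A)=\sum_{x\in A}f(x),\qquad L_xf(y)=f(x^{-1}y).$$
The quantity $\|f\|_p$ is nonincreasing in $p$, and $\|\cdot\|_p^p$ is subadditive when $p\le1$.

Given positive random variables $\xi_n(x,a)$, for $n\ge0$, $x\in G$ and $a\in S$, define
$$M_n(x,xa)=\xi_n(x,a),\qquad M_n(x,y)=0\ \text{ if }y\notin xS.$$
These matrices act on $\mathcal M$ by $fM(y)=\sum_xf(x)M(x,y)$. We put
$$M_{k,n}=M_k\cdots M_{n-1},\qquad Z_n^f=fM_{0,n},\qquad Z_n=\delta_eM_{0,n},$$
and $\mathcal F_n=\sigma(M_0,\dots,M_{n-1})$. The letters $c,C$ denote positive finite constants, which may change from line to line.

A subgroup $H$ is *co-amenable* if $\ell^\infty(H\backslash G)$ carries a mean invariant under right translations. Thus $G$ is amenable if and only if $\{e\}$ is co-amenable, and in that case every subgroup is co-amenable. We recall that a nonamenable group has exponential growth.

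### 1.3. Assumptions

The first two assumptions are in force throughout the paper.

**A1.** The vectors $(\xi_n(x,a))_{a\in S}$, for $n\ge 0$ and $x\in G$, are independent copies of a vector $(\xi(a))_{a\in S}$.

No independence is required within a row.

**A2.** For each $a\in S$, $\ \mathbb E[\xi(a)^2+\xi(a)^{-1}]<\infty$.

Set $m=\mathbb E\sum_a\xi(a)$. By Lemma 3.1 below, for each subgroup $H$ the limit
$$\lambda_H=\lim_{n\to\infty}\frac1n\log Z_n(H)$$
exists almost surely, and is finite and deterministic. The two sides of (1.1) are $\lambda_{\rm loc}:=\lambda_{\{e\}}$ and $\lambda:=\lambda_G$.

A drift can separate these exponents even on $\mathbb Z$. To account for it, given a homomorphism $\chi:G\to\mathbb R$, let
$$\lambda(\chi)=\lim_{n\to\infty}\frac1n\log\sum_xZ_n(x)e^{\chi(x)}.$$
This is the exponent $\lambda$ of the tilted weights $\xi(a)e^{\chi(a)}$, which also satisfy A1 and A2. It is a convex function on the finite dimensional space $\mathrm{Hom}(G,\mathbb R)$. It attains its minimum, since $\lambda(\chi)\ge\max_{a\in S}(\chi(a)+\mathbb E\log\xi(a))$. The last assumption is used only where stated.

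**A3.** The product is centered: $\lambda=\min_\chi\lambda(\chi)$.

We check in Section 4 that A3 holds for the usual symmetric models.

## 2. Statement of the results and structure of the paper

### 2.1. Main results

**Theorem 2.1.** *Assume A1 and A2. Then*
$$G\text{ is amenable}\iff\lambda_{\rm loc}=\min_\chi\lambda(\chi).$$
*If $G$ is nonamenable, then $\lambda_{\rm loc}<\lambda$. Under A3, the equality $\lambda_{\rm loc}=\lambda$ holds if and only if $G$ is amenable.*

For deterministic weights, this is the criterion of [Ke, DoS] for walks with support $S$. We deduce it from a statement about subgroups.

**Theorem 2.2.** *Assume A1 and A2, and let $H$ be a subgroup of $G$.*

*i) If $H$ is not co-amenable, there is $c>0$ with the following property. For any deterministic sets $A_n\subset G$ with $|A_n|\le e^{cn}$, almost surely, for $n$ large enough,*
$$Z_n(HA_n)\le e^{-cn}\|Z_n\|_1 .$$
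*In particular $\lambda_H<\lambda$.*

*ii) If $H$ is co-amenable, then $\lambda_H\ge\min_\chi\lambda(\chi)$. In particular $\lambda_H=\lambda$ under A3.*

*iii) If $G$ is infinite and has Kazhdan's property (T), the supremum of $\lambda_H$ over all subgroups of infinite index is strictly smaller than $\lambda$.*

Take $H=\{e\}$ and $A_n=B_{\lfloor\varepsilon n\rfloor}$ in i), with $\varepsilon$ small. On a nonamenable group, the polymer endpoint law $Z_n/\|Z_n\|_1$ thus gives exponentially small mass to a ball of linear radius: the polymer is ballistic.

For $s\in(0,1]$, define
$$\Lambda(s)=\lim_{n\to\infty}\frac1n\log\mathbb E\Big[\Big(\sum_xZ_n(x)\Big)^s\Big],\qquad 
\Psi(s)=\lim_{n\to\infty}\frac1n\log\sum_x\mathbb E[Z_n(x)^s],$$
and
$$\rho=\sup\{s\in(0,1]:\Lambda(s)=s\lambda\},\qquad\sup\emptyset=0.$$

**Theorem 2.3.** *Assume A1 and A2. Then $\Lambda(s)=\Psi(s)$ for every $s\in(0,1]$ with $s\ge\rho$. Consequently*
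$$\frac{\Lambda(s)}s=\min_{s\le t\le1}\frac{\Psi(t)}t\quad(0<s\le 1),\qquad\qquad\lambda=\inf_{0<t\le1}\frac{\Psi(t)}t .$$
*If $G$ has exponential growth, then $\rho>0$ and the infimum is attained at $\rho$.*

### 2.2. Structure of the paper

Section 3 contains the proofs. Subsection 3.1 gives the elementary properties of the exponents. In Subsection 3.2, we show that when $\Lambda(p)>0$, any measure $f$ produces a mass of order $\|f\|_p$ with probability bounded below. This yields Theorem 2.3.

The nonamenable case occupies Subsections 3.3 and 3.4. We normalize so that $\lambda=0$ and argue by contradiction. If there is no gap, then for each $s\in(\rho,1]$ we can build a submartingale $V(Z_n)$, where $V$ is homogeneous of degree $s$. Nonamenability makes it gain a fixed amount in expectation whenever $Z_n$ has a large peak. We show that such peaks occur with a probability which stays bounded below as $s\downarrow\rho$. This is incompatible with the bound $\mathbb P(\sup_n\|Z_n\|_s>u)\le C_su^{-\rho}$.

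The amenable case is treated in Subsection 3.5. Section 4 gives sufficient conditions for A3, and Section 5 applies the results to branching processes.

## 3. Proofs

### 3.1. Existence of the exponents

**Lemma 3.1.** *For every subgroup $H$, all $n\geq 1$ and $|t|\le1$,*
$$\mathbb E\exp\big(t(\log Z_n(H)-\mathbb E\log Z_n(H))\big)\le e^{Ct^2n}. \tag{3.1}$$
*Moreover $n^{-1}\log Z_n(H)$ converges almost surely to $\lambda_H=\sup_n n^{-1}\mathbb E\log Z_n(H)$, which lies in $[\mathbb E\log\xi(e),\log m]$.*

*Proof.* Fix $k<n$. Since $Z_n(H)$ is linear in $M_k$, we can write
$$Z_n(H)=\widehat Z\,e^{L},\qquad e^L=\sum_{x,a}\alpha(x,a)\xi_k(x,a),$$
where $\widehat Z>0$ and the probability vector $\alpha$ are functions of the other matrices. By Jensen's inequality and A2, $\mathbb E[e^{|L|}\mid\mathcal F_k]\le C$.

The corresponding increment of the Doob martingale of $\log Z_n(H)$ is $D=\mathbb E[L|\mathcal F_{k+1}]-\mathbb E[L|\mathcal F_k]$, and $\mathbb E[e^{|D|}|\mathcal F_k]\le C^2$. The inequality $e^{tD}\le1+tD+t^2e^{|D|}$ now gives (3.1).

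Next, $Z_{n+k}(H)\ge\sum_{x\in H}Z_n(x)M_{n,n+k}(x,H)$. Each $M_{n,n+k}(x,H)$ in this sum is distributed as $Z_k(H)$ and is independent of $\mathcal F_n$. By concavity of the logarithm, $\mathbb E\log Z_n(H)$ is superadditive. Fekete's lemma, (3.1) and the Borel–Cantelli lemma give the convergence. The bounds follow from the constant path and from Jensen's inequality. ∎

The same concavity argument shows that $\mathbb E\|Z_n\|_1^s$ is supermultiplicative for $s\le1$, while $\mathbb E\|Z_n\|_s^s$ is submultiplicative. Hence the limit defining $\Lambda$ is a supremum, and the limit defining $\Psi$ is an infimum. By Jensen's inequality and (3.1),
$$s\lambda\le\Lambda(s)\le s\lambda+Cs^2,\qquad\Lambda\le\Psi,\qquad\Lambda(1)=\Psi(1)=\log m. \tag{3.2}$$
Both functions are finite and convex, hence continuous on $(0,1)$. The function $\Lambda$ is also continuous at $1$, being lower semicontinuous. Finally $\Lambda(s)/s$ is nondecreasing, so that $\rho=1$ if and only if $\lambda=\log m$.

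Multiplying all weights by $e^{b}$ adds $b$ to $\lambda_H$ and $sb$ to $\Lambda(s)$ and $\Psi(s)$. It changes neither $\rho$ nor the statements of Section 2. We use this freedom several times.

### 3.2. Amplification estimates and proof of Theorem 2.3

The aim of this subsection is the following proposition.

**Proposition 3.2.** *Let $p\in(0,1]$ satisfy $\Lambda(p)>0$. There are constants $c,C$ such that the following hold for every nonzero $f\in\mathcal M$.*

*i) $\ \mathbb P\big(\|Z_n^f\|_1\ge c\|f\|_p\text{ for some }n\big)\ge c$.*

*ii) For $u>0$, the stopping time $\tau_u=\inf\{n\ge0:\|Z_n^f\|_p>u\}$ satisfies*
$$\mathbb E\sum_{n<\tau_u}\|Z_n^f\|_p^p\le Cu^p .$$

The mechanism is that a large column sum amplifies the incoming mass. We therefore introduce the transposed product. Let $Z_n^*(x)=M_{0,n}(x,e)$ and
$$\Lambda^*(s)=\lim_n n^{-1}\log\mathbb E\|Z_n^*\|_1^s.$$
As for $\Lambda$, this limit is a supremum and is continuous on $(0,1]$.

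**Lemma 3.3.** *Fix $T\ge1$. Let $(N_k)$ be either the sequence $(M_{kT,(k+1)T})$ or the sequence of the transposes of these matrices. Set $c_k(y)=\sum_xN_k(x,y)$. Let $u>0$ and $0<q\le\mathbb P(c_0(e)\ge u)$. For every finite set $A$, there are random variables $Y_k\ge0$ such that*
$$\|\mathbf 1_AN_0\cdots N_{k-1}\|_1\ge u^kY_k,\qquad\mathbb EY_k=|A|q^k,\qquad\operatorname{Var}Y_k\le C\,\mathbb E[Y_k]\sum_{i<k}q^i,$$
*where $C$ depends neither on $A$ nor on $k$.*

*Proof.* Define
$$\Theta_k(x,y)=\frac q{\mathbb P(c_0(e)\ge u)}\,\frac{N_k(x,y)}{c_k(y)}\,\mathbf 1_{\{c_k(y)\ge u\}}.$$
Then $N_k\ge u\Theta_k$, and the column sums of $\Theta_k$ are at most $1$ and have mean $q$. Set $\nu_k=\mathbf 1_A\Theta_0\cdots\Theta_{k-1}$ and $Y_k=\|\nu_k\|_1$. The first inequality of the lemma follows, and $0\le\nu_k\le1$.

By invariance, $\mathbb E\Theta_k(e,y)=\mathbb E\Theta_k(y^{-1},e)$, so the row sums of $\Theta_k$ also have mean $q$. They are bounded by $|B_T|$, and the sums of rows $x$ and $x'$ are independent when $x'\notin xB_{4T}$. Given $\nu_k$, the variable $Y_{k+1}$ therefore has mean $qY_k$ and variance at most $C\sum_x\nu_k(x)^2\le CY_k$. Hence
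$$\operatorname{Var}Y_{k+1}\le q^2\operatorname{Var}Y_k+C\,\mathbb EY_k,$$
and the lemma follows by induction. ∎

**Lemma 3.4.** *We have $\Lambda^*=\Lambda$ on $(0,1]$.*

*Proof.* Apply Lemma 3.3 to the untransposed blocks, with $A=\{e\}$ and $q=\mathbb P(\|Z_T^*\|_1\ge u)$, assumed positive. Then $\mathbb EY_k^2\le(1+Ck)q^k$, and Hölder's inequality gives
$$\mathbb EY_k^s\ge(\mathbb EY_k)^{2-s}(\mathbb EY_k^2)^{s-1}\ge\frac{q^k}{1+Ck}.$$
Since $\|Z_{kT}\|_1\ge u^kY_k$, letting $k\to\infty$ yields
$$u^s\,\mathbb P(\|Z_T^*\|_1\ge u)\le e^{T\Lambda(s)}\qquad\text{for all }u>0 .$$
For $t<s$, integration gives $\mathbb E\|Z_T^*\|_1^t\le\frac s{s-t}e^{T\Lambda(s)t/s}$. Letting $T\to\infty$ and then $t\uparrow s$, we obtain $\Lambda^*(s)\le\Lambda(s)$. The same argument applied to the transposed blocks gives the reverse inequality. ∎

*Proof of Proposition 3.2.* i) Choose $p''<p'<p$ with $\Lambda(p'')>0$. If $u^{p'}\mathbb P(\|Z_T^*\|_1\ge u)\le1$ held for all $T$ and $u$, then $\mathbb E\|Z_T^*\|_1^{p''}$ would be bounded, contradicting Lemma 3.4. We can thus apply Lemma 3.3 with some $T$, some $u>1$, and $q=u^{-p'}<1$.

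Given a nonempty finite set $A$, let $k$ be the largest integer with $|A|q^k\ge1$. Then $\mathbb EY_k^2\le C(\mathbb EY_k)^2$, so $\mathbb P(Y_k\ge1/2)\ge c$ by the Paley–Zygmund inequality. Since $u^{k+1}>|A|^{1/p'}$, we get
$$\mathbb P\big(\|\mathbf 1_AM_{0,kT}\|_1\ge|A|^{1/p'}/(2u)\big)\ge c. \tag{3.3}$$
Let $f_1\ge f_2\ge\cdots$ be the values of $f$. As $\sum_jj^{-p/p'}<\infty$, some $j$ satisfies $f_j\,j^{1/p'}\ge c\|f\|_p$. It remains to apply (3.3) to a set $A$ of $j$ points on which $f\ge f_j$.

ii) Write $c(y)=\sum_xM_{0,T}(x,y)$. By concavity,
$$Z_T^f(y)^p\ge c(y)^{p-1}\sum_xf(x)^pM_{0,T}(x,y).$$
Summing over $y$ and using invariance as in Lemma 3.3, we find $\mathbb E\|Z_T^f\|_p^p\ge\|f\|_p^p\,\mathbb E\|Z_T^*\|_1^p$. By Lemma 3.4, we can fix $T$ such that the last factor is at least $2$. The function $\Phi(f)=\sum_{j<T}\mathbb E\|Z_j^f\|_p^p$ then satisfies
$$0\le\Phi(f)\le C\|f\|_p^p,\qquad\mathbb E\Phi(Z_1^f)-\Phi(f)\ge\|f\|_p^p .$$

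We may assume $\|f\|_p\le u$. For $N\ge1$, set $\tau=\tau_u\wedge N$, $U_n=\|Z_n^f\|_p^p$ and $I=\mathbb E\sum_{n<\tau}U_n<\infty$. Optional stopping gives $I\le C\,\mathbb EU_\tau$. By subadditivity and Minkowski's inequality, $\mathbb E[U_{n+1}^2|\mathcal F_n]\le CU_n^2$. Hence
$$\mathbb EU_\tau^2\le\mathbb E\sum_{n<\tau}U_{n+1}^2\le Cu^pI .$$
Thus $I\le C(u^pI)^{1/2}$, that is $I\le Cu^p$. Let $N\to\infty$. ∎

**Lemma 3.5.** *Let $s,p\in(0,1]$ satisfy $\Lambda(s)\le0<\Lambda(p)$. Then*
$$\mathbb P\big(\sup_n\|Z_n\|_p>u\big)\le Cu^{-s}\qquad(u>0),$$
*and $\|Z_n^f\|_p\to0$ almost surely for every $f\in\mathcal M$.*

*Proof.* For $\varepsilon>0$, let $R=\sum_ne^{-\varepsilon n}\|Z_n\|_1$. Since $\mathbb E\|Z_n\|_1^s\le1$, we have $1\le\mathbb ER^s<\infty$. Let $\tau$ be the first time at which $\|Z_n\|_1\ge u$. On $\{\tau<\infty\}$,
$$R\ge e^{-\varepsilon\tau}\sum_xZ_\tau(x)R_x,$$
where each $R_x$ has the law of $R$ and is independent of $\mathcal F_\tau$. By concavity,
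$$\mathbb ER^s\ge u^s\,\mathbb E[e^{-\varepsilon s\tau};\tau<\infty]\ \mathbb ER^s .$$
Letting $\varepsilon\to0$ after dividing by $\mathbb ER^s$ gives $\mathbb P(\tau<\infty)\le u^{-s}$. The tail bound follows from Proposition 3.2 i) and the strong Markov property at the first time when $\|Z_n\|_p>u$.

In particular $\sup_n\|Z_n^f\|_p<\infty$ almost surely, since $f$ has finite support. Proposition 3.2 ii) then shows that $\sum_n\|Z_n^f\|_p^p<\infty$ almost surely. ∎

*Proof of Theorem 2.3.* The case $s=1$ is contained in (3.2). Let $s\in(0,1)$ with $s\ge\rho$, and normalize so that $\Lambda(s)=0$. Then $\Lambda(p)>0$ for all $p\in(s,1]$. Otherwise, by convexity and $\Lambda(0^+)=0$, the function $\Lambda$ would vanish on $(0,p]$, which would give $\rho\ge p$.

For $0<t<s<p$, Hölder's inequality gives
$$\|Z_n\|_t^t\le|S|^{n(1-t/p)}\|Z_n\|_p^t .$$
By Lemma 3.5, $\mathbb E\|Z_n\|_p^t$ is bounded in $n$, so $\Psi(t)\le(1-t/p)\log|S|$. Letting $t\uparrow s$ and $p\downarrow s$ gives $\Psi(s)\le0$. Hence $\Psi(s)=\Lambda(s)$.

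For $s\le t$, we have $\Lambda(s)/s\le\Lambda(t)/t\le\Psi(t)/t$, with equality throughout at $t=\max(s,\rho)$. This proves the first formula. The second follows by letting $s\to0$.

Finally, keeping one path to each point of $B_n$ gives
$$\Psi(s)\ge\lim_n n^{-1}\log|B_n|+s\min_a\mathbb E\log\xi(a).$$
If $\rho=0$, then $\Psi(s)=\Lambda(s)\to0$ as $s\to0$, and $G$ has subexponential growth. ∎

### 3.3. Peaks and a strict triangle inequality

Let $G$ be nonamenable. Let it act on a nonempty set $\mathbb X$, and let $\pi$ be the associated representation on the real space $\ell^2(\mathbb X)$, whose norm is denoted by $\|\cdot\|$. We suppose that there is $\eta>0$ with
$$\max_{a\in S}\|\pi(a)w-w\|\ge\eta\quad\text{for every unit vector }w. \tag{3.4}$$
This holds for $\mathbb X=G/H$ when $H$ is not co-amenable. Indeed, if $(w_k)$ were almost invariant unit vectors, any weak-$*$ limit point of $(w_k^2)$ would be an invariant mean.

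In this subsection we also suppose that
$$\lambda=0<\log m. \tag{3.5}$$
By Theorem 2.3, we then have $0<\rho<1$ and $\Lambda(\rho)=\Psi(\rho)=0$, while $\Lambda>0$ on $(\rho,1]$. We fix
$$p=\min(2\rho,1).$$
A nonzero $f\in\mathcal M$ is called *$\kappa$-peaked* if $f\ge\kappa\|f\|_1$ on $yS$ for some $y\in G$.

**Lemma 3.6.** *There is $\kappa\in(0,1)$ with the following property. For every nonzero $f\in\mathcal M$, with probability at least $\kappa$, there exists $n$ such that $Z_n^f$ is $\kappa$-peaked and $\|Z_n^f\|_1\ge\kappa\|f\|_p$.*

*Proof.* For $g\ne0$, the ratio $R=\|Z_1^g\|_1/\|g\|_1$ is a convex combination of i.i.d. variables with mean $m>1$. It satisfies
$$\operatorname{Var}R\le C\|g\|_\infty/\|g\|_1,\qquad \mathbb ER^{-1}\le C.$$
Splitting according to whether $R\ge(1+m)/2$, we find $\delta>0$ such that $\mathbb ER^{-1/2}\le1$ whenever $\|g\|_\infty<\delta\|g\|_1$.

Let $\sigma$ be the first time at which $\|Z_n^g\|_\infty\ge\delta\|Z_n^g\|_1$. Then $\|Z^g_{n\wedge\sigma}\|_1^{-1/2}$ is a nonnegative supermartingale. Since $\|Z_n^g\|_1\to0$ by Lemma 3.5, the time $\sigma$ is almost surely finite. By Markov's inequality, $\|Z_\sigma^g\|_1\ge\|g\|_1/4$ with probability at least $1/2$.

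Let $y$ maximize $Z_\sigma^g$. For a small constant $\delta'$, with conditional probability at least $1/2$,
$$\min_a\xi_\sigma(y,a)\ge\delta'\qquad\text{and}\qquad\|Z^g_{\sigma+1}\|_1\le\|Z^g_\sigma\|_1/\delta' .$$
In that case $Z_{\sigma+1}^g$ is $\delta\delta'^2$-peaked and has mass at least $\delta\delta'\|Z^g_\sigma\|_1$. We conclude by applying this to the measure $g$ reached in Proposition 3.2 i), using the strong Markov property. ∎

We fix this value of $\kappa$. A map $h$ from $\mathcal M$ to the nonnegative cone of $\ell^2(\mathbb X)$ is called *$s$-admissible* if
$$h(tf)=t^sh(f)\quad(t\geq0),\qquad h(L_xf)=\pi(x)h(f),\qquad\|h(\delta_e)\|=1,$$
and if $h(f)\le h(g)+h(g')$ whenever $f\le g+g'$. For such a map, $V=\|h\|$ satisfies
$$\|f\|_\infty^s\le V(f)\le\|f\|_s^s,\qquad\|h(f)-h(g)\|\le V(|f-g|). \tag{3.6}$$

**Proposition 3.7.** *For every $K\ge1$, there exist $n\ge1$ and $c>0$ with the following property. Let $s\in[\rho,1]$, let $h$ be $s$-admissible, and let $f$ be $\kappa$-peaked with $\|f\|_1=1$. If $\mathbb E\|h(Z_n^f)\|\le K$, then*
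$$\mathbb E\|h(Z_n^f)\|\ge\|\mathbb Eh(Z_n^f)\|+c .$$

*Proof.* By translation, we may assume $f\ge\kappa$ on $S$. Let $w$ be the unit vector in the direction of $\mathbb Eh(Z_n^f)$, and choose $a\in S$ with $\|\pi(a)w-w\|\ge\eta$. Set
$$f'=L_af,\qquad F=f+f',\qquad W_l=\|Z_l^F\|_1,\qquad W=W_n .$$
We shall find an event on which $h(Z_n^f)$ and $h(Z_n^{f'})$ are almost parallel, although their expectations are not.

Let $\mathbb P^*$ have density $m^{-n}\|Z_n\|_1$ on $\mathcal F_n$. Since $f(e),f'(e)\ge\kappa$, we have $W\ge2\kappa\|Z_n\|_1$. Thus, for every nonnegative $\mathcal F_n$-measurable $Y$,
$$\mathbb E^*[Y/W]\le\frac{\mathbb EY}{2\kappa m^n}. \tag{3.7}$$
Below, $O(\cdot)$ and $o(\cdot)$ are meant in $\mathbb P^*$-probability as $n\to\infty$, uniformly over all $s,h,f$ satisfying the hypotheses at time $n$.

*Step 1: total masses.* By (3.5), $m^{-n}\|Z_n\|_1\to0$ almost surely under $\mathbb P$. By bounded convergence, $\mathbb P^*(\|Z_n\|_1\le Lm^n)\to0$ for each $L$. Hence $m^n=o(W)$.

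For $t>0$, we also have $\mathbb P^*(\|Z_n\|_1\le tW)\le tm^{-n}\mathbb EW=2t$. Put $r=\|Z_n^f\|_1/W$. Both $r$ and $1-r$ are at least $\kappa\|Z_n\|_1/W$, so
$$r^{-1}+(1-r)^{-1}=O(1). \tag{3.8}$$

*Step 2: the two images are almost proportional in $\ell^1$.* Define $\Delta$ by
$$Z_n^f=rZ_n^F+\Delta,\qquad Z_n^{f'}=(1-r)Z_n^F-\Delta .$$
Then $\Delta=(1-r)Z_n^f-rZ_n^{f'}$. Hence $|\Delta|\le Z_n^F$ and $\|\Delta\|_1\le D/W$, where
$$D=\sum_{y,y'}\big|Z_n^f(y)Z_n^{f'}(y')-Z_n^f(y')Z_n^{f'}(y)\big| .$$
Expand each product as a sum over pairs of paths. The pairs which occupy the same site at some time cancel, by exchanging the two paths after their first meeting. In the remaining pairs, the two paths use distinct rows, so their weights are independent. Therefore $\mathbb ED\le2m^{2n}$. By (3.7), $\mathbb E^*\|\Delta\|_1\le m^n/\kappa$, and Step 1 gives
$$\|\Delta\|_1=o(W). \tag{3.9}$$

*Step 3: spine decomposition.* The law $\mathbb P^*$ can be realized as follows. Let $(\Gamma_k)_{k\le n}$ be a random walk from $e$ with step law $\mathbb E\xi(\cdot)/m$. Let $(\widetilde M_k)$ be an independent environment with the original law. For each $k<n$, obtain $M_k$ from $\widetilde M_k$ by replacing row $\Gamma_k$ with a fresh row, whose law is that of $\xi$ biased by $\xi(\Gamma_k^{-1}\Gamma_{k+1})$. Summing over $\Gamma$ shows that $(M_k)_{k<n}$ has law $\mathbb P^*$.

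Write $Z_n^F=Z'+Z''$, where $Z'$ is the contribution of the paths which differ from $\Gamma_k$ at every time $k<n$. Then $Z'\le F\widetilde M_{0,n}$. Since $V(Z_n^{f'})$ has the law of $V(Z_n^f)$, we get
$$\mathbb E^*\|Z'\|_1\le2m^n,\qquad\mathbb E^*V(Z')\le2K. \tag{3.10}$$
Decomposing the other paths at their last meeting with $\Gamma$ before time $n$ gives
$$Z''\le\sum_{l<n}W_l\,g_l,\qquad g_l=\delta_{\Gamma_l}M_l\widetilde M_{l+1,n}.$$

Since $\Psi(\rho)=0<\rho\log m$, we can fix $t\in(0,\rho)$ with $\Psi(t)<t\log m$. By A2 and (3.7),
$$\mathbb E^*\|g_l\|_t^t\le C\,\mathbb E\|Z_{n-l-1}\|_t^t,\qquad\mathbb E^*[W_l/W]\le m^{l-n}/\kappa .$$
Subadditivity and the inequalities of Cauchy–Schwarz and Jensen yield
$$\mathbb E^*\Big[\Big(\frac{\|Z''\|_t}W\Big)^{t/2}\Big]\le\sum_{l<n}\Big(\mathbb E^*[(W_l/W)^t]\ \mathbb E^*\|g_l\|_t^t\Big)^{1/2}\le C\sum_{j\ge0}\big(m^{-tj}\,\mathbb E\|Z_j\|_t^t\big)^{1/2}.$$
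The last series converges by the choice of $t$. Thus
$$\|Z''\|_t=O(W). \tag{3.11}$$

*Step 4: the two vectors are almost parallel.* By (3.10) and Step 1, $\|Z''\|_1=W-o(W)$. Since $\|Z''\|_1\le\|Z''\|_\infty^{1-t}\|Z''\|_t^t$, it follows from (3.11) that $W=O(\|Z''\|_\infty)$. By (3.6),
$$W^s=O(V(Z_n^F)). \tag{3.12}$$

Let $\Delta'=|\Delta|\wedge Z''$, and define $\alpha\in(0,1)$ by $1/\rho=\alpha+(1-\alpha)/t$. By Hölder's inequality, (3.9) and (3.11),
$$\|\Delta'\|_s\le\|\Delta'\|_\rho\le\|\Delta\|_1^\alpha\,\|Z''\|_t^{1-\alpha}=o(W).$$
As $|\Delta|\le Z'+\Delta'$, we obtain $V(|\Delta|)\le V(Z')+\|\Delta'\|_s^s=o(W^s)$. This is uniform in $s$ because $s\ge\rho$. By (3.6),
$$\|h(Z_n^f)-r^sh(Z_n^F)\|+\|h(Z_n^{f'})-(1-r)^sh(Z_n^F)\|=o(W^s). \tag{3.13}$$

Write $v=h(Z_n^f)$ and $v'=h(Z_n^{f'})$, and consider the event
$$\mathcal E=\Big\{\|v\|\ge1,\ \ \|v'\|\ge1,\ \ \Big\|\frac v{\|v\|}-\frac{v'}{\|v'\|}\Big\|\le\frac\eta2\Big\}.$$
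By (3.8), (3.12) and (3.13), we can fix $n$, independent of $s,h,f$, such that $\mathbb P^*(\mathcal E)\ge1/2$. The Cauchy–Schwarz inequality then gives $\mathbb P(\mathcal E)\ge m^{2n}/(4\,\mathbb E\|Z_n\|_1^2)$.

*Step 5: conclusion.* Under $\mathbb P$, the vector $v'$ has the law of $\pi(a)v$. Therefore
$$\mathbb E\|v\|-\|\mathbb Ev\|=\frac12\,\mathbb E\Big[\|v\|\,\Big\|\frac v{\|v\|}-w\Big\|^2\Big]=\frac12\,\mathbb E\Big[\|v'\|\,\Big\|\frac{v'}{\|v'\|}-\pi(a)w\Big\|^2\Big].$$
On $\mathcal E$, the two distances in this display add up to at least $\eta/2$. Averaging the two expressions gives $\mathbb E\|v\|-\|\mathbb Ev\|\ge\eta^2\,\mathbb P(\mathcal E)/32$. ∎

### 3.4. The nonamenable case: proof of Theorem 2.2 i) and iii)

For $s\in(0,1]$, consider the positive operators
$$P_n^{(s)}=\sum_x\mathbb E[Z_n(x)^s]\,\pi(x)$$
on $\ell^2(\mathbb X)$. By subadditivity of $z\mapsto z^s$, we have entrywise
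$$P^{(s)}_{n+k}\le P_n^{(s)}P_k^{(s)}. \tag{3.14}$$

**Proposition 3.8.** *Suppose that $G$ is nonamenable, that (3.4) holds, and that $\lambda=0$. Then $\|P_n^{(s)}\|<1$ for some $s\in(0,1]$ and some $n\ge1$.*

We need a variance estimate.

**Lemma 3.9.** *Let $s\in(0,1]$, and let $V:\mathcal M\to\mathbb R$ satisfy $|V(f)-V(g)|\le\|f-g\|_s^s$. Then*
$$\operatorname{Var}V(Z_n^f)\le C_n\sum_xf(x)^{2s},$$
*where $C_n$ does not depend on $s$, $V$ or $f$.*

*Proof.* Fix $z\in G$ and resample row $z$ in each of $M_0,\dots,M_{n-1}$, obtaining a product $M'_{0,n}$. This changes $\delta_xM_{0,n}$ only if $x\in zB_n$. Hence $V(Z_n^f)$ changes by at most
$$\sum_{x\in zB_n}f(x)^s\big(\|\delta_xM_{0,n}\|_s^s+\|\delta_xM'_{0,n}\|_s^s\big).$$
Since $\|Z_n\|_s^s\le|B_n|+\|Z_n\|_1$, the second moment of this quantity is at most $C_n\sum_{x\in zB_n}f(x)^{2s}$. Sum over $z$ and apply the Efron–Stein inequality. ∎

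*Proof of Proposition 3.8.* If $m=1$, then $P_1^{(1)}$ is a convex combination of the $\pi(a)$, $a\in S$, with positive coefficients. As $e\in S$, (3.4) gives $\|P_1^{(1)}\|<1$. We may thus assume (3.5), and we keep the constants $p$ and $\kappa$ of Subsection 3.3.

Suppose for a contradiction that $\|P_n^{(s)}\|\ge1$ for all $n$ and all $s\in(\rho,1]$.

*Step 1: a subharmonic function.* For each $s\in(\rho,1]$, we construct $V=V_s:\mathcal M\to\mathbb R_+$ with the following properties.

- **(V1)** $V(tf)=t^sV(f)$, $\ \|f\|_\infty^s\le V(f)\le\|f\|_s^s$, and $|V(f)-V(g)|\le\|f-g\|_s^s$.
- **(V2)** $\mathbb EV(Z_1^f)\ge V(f)$.
- **(V3)** For each $L\ge1$, there are $n_0\geq 1$ and $c_0\in(0,1]$, independent of $s$, such that
$$\mathbb EV(Z_{n_0}^f)\ge V(f)+c_0\|f\|_1^s$$
whenever $f$ is $\kappa$-peaked and $V(f)\le L\|f\|_1^s$.

Let $Q_N=\sum_{j=0}^NP_j^{(s)}$. By (3.14), $Q_N^2\ge(N+1)P_N^{(s)}$ entrywise, so $\|Q_N\|\to\infty$. Choose nonnegative vectors $\psi_N$ with $\|Q_N\psi_N\|=1$ and $\|\psi_N\|\to0$. The maps
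$$h_N(f)=\sum_{j=0}^N\sum_x\mathbb E[Z_j^f(x)^s]\,\pi(x)\psi_N$$
are $s$-admissible. The vector $\mathbb Eh_N(Z_n^f)$ is the same sum taken over $n\le j\le N+n$. The terms with $j<n$ tend to zero as $N\to\infty$. So, for fixed $f$ and $n$,
$$\|\mathbb Eh_N(Z_n^f)\|\ge\|h_N(f)\|-o(1)\qquad(N\to\infty). \tag{3.15}$$

By (3.6), the functions $\|h_N\|$ vanish at $0$ and are $1$-Lipschitz for the separable metric $\|f-g\|_s^s$. A subsequence therefore converges pointwise to a function $V$ satisfying (V1). The bound $\|h_N(f)\|\le\|f\|_s^s$ allows us to use dominated convergence, and (3.15) gives (V2).

For (V3), we may assume $\|f\|_1=1$. Take $n_0$ and $c_0\le1$ from Proposition 3.7 with $K=L+2$. If $\mathbb EV(Z_{n_0}^f)\ge L+1$, there is nothing to prove. Otherwise Proposition 3.7 applies to $h_N$ for large $N$ in the subsequence, and (3.15) gives (V3).

*Step 2: an almost extremal initial measure.* Let $\theta\in[1/2,1)$, and choose $s\in(\rho,1]$ with $s\theta<\rho$. Define
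$$\overline V(f)=\sup_\sigma\mathbb E\big[V(Z_\sigma^f)^\theta\big],$$
where $\sigma$ ranges over bounded stopping times. By Lemma 3.5, $\mathbb E\sup_n\|Z_n\|_s^{s\theta}<\infty$, so $1\le\overline V(\delta_e)<\infty$.

As the value function of an optimal stopping problem, $\overline V$ is superharmonic. Hence $\overline V(\delta_e)\ge\mathbb E\overline V(Z_\sigma)$ for every bounded $\sigma$. If $\overline V\ge(2-\theta)V^\theta$ held everywhere, we would get $\overline V(\delta_e)\ge(2-\theta)\overline V(\delta_e)$, which is impossible.

By homogeneity, there is therefore $f\in\mathcal M$ such that the submartingale $X_n=V(Z_n^f)$ satisfies
$$X_0=1,\qquad\mathbb EX_\sigma^\theta\le2-\theta\quad\text{for every bounded stopping time }\sigma. \tag{3.16}$$
In the rest of the proof, all constants are independent of $\theta$, $s$ and $f$. This is possible because Proposition 3.2 and Lemma 3.6 are used only at the fixed exponent $p$.

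*Step 3: a peak occurs with probability bounded below.* Let $\tau_u$ be the first time at which $\|Z_n^f\|_p>u$. Since $p\le2s$, for $n<\tau_u$ we have
$$\sum_xZ_n^f(x)^{2s}\le\|Z_n^f\|_p^{2s}\le u^{2s-p}\|Z_n^f\|_p^p .$$
Lemma 3.9 and Proposition 3.2 ii) give
$$\mathbb E\sum_{n<\tau_u}\operatorname{Var}(X_{n+1}\mid\mathcal F_n)\le Cu^{2s}. \tag{3.17}$$

By (V1) and Lemma 3.5, $X_n\to0$ almost surely. On $\{\tau_\varepsilon=\infty\}$, the martingale part of $X_{n\wedge\tau_\varepsilon}-1$ must then converge to a limit at most $-1$. By (3.17) and Chebyshev's inequality, $\mathbb P(\tau_\varepsilon=\infty)\le C\varepsilon^{2\rho}$ for $\varepsilon\le1$.

Fix $\varepsilon\le 1$ so that this bound is at most $1/2$, and apply Lemma 3.6 at time $\tau_\varepsilon$. With probability at least $\kappa/2$, some $Z_n^f$ is $\kappa$-peaked and has mass at least $\kappa\varepsilon$.

On the other hand, (3.16) gives $\mathbb P(\sup_nX_n>K)\le2K^{-1/2}$ for $K\ge1$. For $K\ge\kappa^{-2}$, Lemma 3.6 and (V1) then give
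$$\kappa\,\mathbb P(\tau_K<\infty)\le\mathbb P\big(\sup_n\|Z_n^f\|_\infty>\kappa^2K\big)\le2(\kappa^2K)^{-\rho/2}.$$
Fix $K\geq\kappa^{-2}$ such that $\mathbb P(\sup_nX_n>K\text{ or }\tau_K<\infty)\le\kappa/4$.

Let $\sigma$ be the first time at which $Z_n^f$ is $\kappa$-peaked, $\|Z_n^f\|_1\ge\kappa\varepsilon$ and $X_n\le K$. We have shown that $\mathbb P(\sigma<\tau_K)\ge\kappa/4$. For some integer $N$, which may depend on $f$, the event
$$\mathcal A=\{\sigma<\tau_K\wedge N\}$$
thus has probability at least $\kappa/8$. Apply (V3) with $L=K/(\kappa\varepsilon)$, and put $c_1=c_0\kappa\varepsilon$. We obtain
$$\mathbb E[X_{\sigma+n_0}\mid\mathcal F_\sigma]\ge X_\sigma+c_1\quad\text{on }\mathcal A. \tag{3.18}$$

*Step 4: contradiction.* Let $\varphi(x)=((1+x)^\theta-1)/\theta$. On $\mathbb R_+$,
$$\varphi(x)\le x^\theta/\theta,\qquad\varphi'(x)\ge(1+x)^{-1},\qquad\varphi''(x)\ge-(1-\theta).$$
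By Taylor's formula, every square integrable $Y\ge0$ satisfies
$$\mathbb E\varphi(Y)\ge\varphi(\mathbb EY)-(1-\theta)\operatorname{Var}Y. \tag{3.19}$$
Set $\sigma_0=\sigma\wedge\tau_K\wedge N$. Applying (3.19) conditionally at each step before $\sigma_0$, with (V2) and (3.17), we get
$$\mathbb E\varphi(X_{\sigma_0})\ge\varphi(1)-C(1-\theta)K^2 .$$
On $\mathcal A$, we have $X_\sigma\le K$ and $\|Z_\sigma^f\|_p\le K$. By (3.18), (3.19) and Lemma 3.9,
$$\mathbb E[\varphi(X_{\sigma+n_0})\mid\mathcal F_\sigma]\ge\varphi(X_\sigma)+\frac{c_1}{K+2}-C_{n_0}(1-\theta)K^2\quad\text{on }\mathcal A.$$
Using (3.16) for the bounded stopping time $\sigma_0+n_0\mathbf 1_{\mathcal A}$, we conclude that
$$\frac{2-\theta}\theta\ \ge\ \frac{2^\theta-1}\theta+\frac{\kappa c_1}{8(K+2)}-C(1-\theta).$$
The constants do not depend on $\theta$, and letting $\theta\uparrow1$ gives a contradiction. ∎

*Proof of Theorem 2.2 i).* Normalize so that $\lambda=0$, and take $\mathbb X=G/H$. By Proposition 3.8 and (3.14), there are $s\in(0,1]$ and $\gamma>0$ with $\|P_n^{(s)}\|\le Ce^{-\gamma n}$ for all $n$. For every $g\in G$,
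$$\mathbb E[Z_n(Hg)^s]\le\sum_{x\in Hg}\mathbb E[Z_n(x)^s]=\big\langle P_n^{(s)}\delta_{g^{-1}H},\delta_H\big\rangle\le Ce^{-\gamma n}. \tag{3.20}$$
If $|A_n|\le e^{\gamma n/2}$, then $\mathbb E[Z_n(HA_n)^s]\le Ce^{-\gamma n/2}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $Z_n(HA_n)\le e^{-\gamma n/4}$ for large $n$. Since $\|Z_n\|_1=e^{o(n)}$, the assertion holds with $c=\gamma/8$. ∎

*Proof of Theorem 2.2 iii).* An infinite group with property (T) is nonamenable. Let $\mathbb X$ be the disjoint union of the spaces $G/H$, over all subgroups of infinite index. There is no nonzero invariant vector in $\ell^2(\mathbb X)$, so property (T) gives (3.4). With $\lambda=0$, the bound (3.20) then holds with the same $s$ and $\gamma$ for all these subgroups. Hence $\lambda_H\le-\gamma/s$ for each of them. ∎

### 3.5. The amenable case: proof of Theorems 2.2 ii) and 2.1

*Proof of Theorem 2.2 ii).* Fix $\ell>\lambda_H$, and define
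$$\mathcal G_n(x)=\sum_{k\ge n}e^{-\ell(k-n)}M_{n,k}(x,H),\qquad U(x)=\mathbb E\log\mathcal G_0(x).$$
A single path from $x$ to $e$ shows that $\mathbb E\log^-\mathcal G_0(x)<\infty$. By Lemma 3.1, $\mathbb E\mathcal G_0(e)^t<\infty$ for small $t>0$. Moreover
$$\mathcal G_0(x)\ge e^{-\ell}\xi_0(x,a)\,\mathcal G_1(xa)\qquad(a\in S).$$
Since $S$ is symmetric and generates $G$, it follows that $U$ is finite and that $|U(xa)-U(x)|\le C$. By invariance, $U(yx)=U(x)$ for $y\in H$.

For each $g$, the function $x\mapsto U(xg)-U(x)$ thus belongs to $\ell^\infty(H\backslash G)$. Let $\chi(g)$ be its value under an invariant mean. Invariance of the mean gives $\chi(gg')=\chi(g)+\chi(g')$.

We have
$$\mathcal G_0(x)\ge e^{-\ell n}\sum_{g\in B_n}M_{0,n}(x,xg)\,\mathcal G_n(xg),$$
and $\mathcal G_n$ is independent of $\mathcal F_n$. The logarithm of the right side is a convex function of $(\log\mathcal G_n(xg))_g$. Jensen's inequality, conditionally on $\mathcal F_n$, gives
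$$\mathbb E\log\sum_{g\in B_n}Z_n(g)\,e^{U(xg)-U(x)}\le\ell n\qquad\text{for all }x\in G .$$
The set of vectors $b\in\mathbb R^{B_n}$ with $\mathbb E\log\sum_gZ_n(g)e^{b(g)}\le\ell n$ is closed and convex. It contains all the vectors $(U(xg)-U(x))_g$, so it contains their mean $(\chi(g))_g$. Dividing by $n$ and letting $n\to\infty$, we get $\lambda(\chi)\le\ell$. Since $\ell>\lambda_H$ was arbitrary, $\min_\chi\lambda(\chi)\le\lambda_H$. ∎

*Proof of Theorem 2.1.* Tilting the weights by $\chi$ does not change $Z_n(e)$, so $\lambda_{\rm loc}\le\lambda(\chi)$ for every $\chi$. If $G$ is amenable, Theorem 2.2 ii) gives $\lambda_{\rm loc}=\min_\chi\lambda(\chi)$. If $G$ is nonamenable, apply Theorem 2.2 i) with $H=\{e\}$ to the weights tilted by a minimizer. This gives $\lambda_{\rm loc}<\min_\chi\lambda(\chi)\le\lambda$. ∎

## 4. Sufficient conditions for the centering assumption

Assumption A3 holds trivially when $G$ has finite abelianization. In general, it follows from a symmetry in law.

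**Proposition 4.1.** *Assume A1 and A2. Suppose that $\xi(a)=d\,\zeta(a)$, where $d$ and the $\zeta(a)$, $a\in S$, are independent positive variables, and $\zeta(a)$ has the law of $\zeta(a^{-1})$. Then A3 holds.*

*Proof.* Write $M_n=D_nK_n$, where $D_n$ is diagonal with entries distributed as $d$, and $K_n$ carries the weights $\zeta$. A superscript $\chi$ indicates that the entry $(x,y)$ is multiplied by $e^{\chi(y)-\chi(x)}$. Let $\Lambda_\chi$ and $\Lambda_\chi^*$ be the moment exponents of the tilted weights.

The transpose of $K_n^\chi$ has the law of $K_n^{-\chi}$. Hence the transpose of $M_{0,n}^\chi$ has the law of
$$K_0^{-\chi}D_1\cdots K_{n-1}^{-\chi}D_n=D_0^{-1}M_{0,n}^{-\chi}D_n .$$
Multiplying this matrix on the left by $D_0$ multiplies the $s$-th moment of a row sum by $\mathbb Ed^s$. By Jensen's inequality, the last factor $D_n$ changes that moment by a factor between $\mathbb Ed^s$ and $(\mathbb Ed)^s$. Thus $\Lambda_\chi^*=\Lambda_{-\chi}$.

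By Lemma 3.4, $\Lambda_\chi=\Lambda_{-\chi}$, and (3.2) gives $\lambda(\chi)=\lambda(-\chi)$. An even convex function is minimal at $0$. ∎

**Example 4.2.** Let $\mu$ be a symmetric probability measure with support $S$, and let the $\omega(n,x)$ be i.i.d. with all exponential moments finite. The directed polymer at inverse temperature $\beta$ corresponds to
$$\xi_n(x,a)=e^{\beta\omega(n,x)}\mu(a).$$
Assumptions A1, A2 and A3 hold. For every $\beta\ge0$, the free energy of the polymer pinned at the origin equals that of the free polymer if and only if $G$ is amenable. The case $\beta=0$ is Kesten's theorem for $\mu$.

## 5. Application to Galton–Watson processes with infinitely many types

Fix a fertility parameter $z>0$, and start from one individual of type $e$. Given the environment, individuals reproduce independently. An individual of type $x$ in generation $n$ has independent Poisson numbers of children of the types $y\in G$, with means $zM_n(x,y)$. The quenched mean of generation $n$ is $z^nZ_n$.

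We say that the process *survives in $H$* if infinitely many generations contain an individual with type in $H$. Global survival corresponds to $H=G$, and local survival to $H=\{e\}$. On $\mathbb Z^d$, the relation between survival and the free energy is due to Comets and Yoshida [CY]. We include a proof which applies to any group.

**Proposition 5.1.** *Assume A1 and A2. If $z<e^{-\lambda_H}$, then almost surely the process does not survive in $H$. If $z>e^{-\lambda_H}$, then for almost every environment it survives in $H$ with positive probability.*

*Proof.* Absorb $z$ into the weights. If $\lambda_H<0$, then $\sum_nZ_n(H)<\infty$ almost surely, which gives the first assertion.

Suppose that $\lambda_H>0$. Choose $T$ with $\mathbb E\log Z_T(H)>0$. By A2, $\mathbb EZ_T(H)^{-1}<\infty$, so there is $s\in(0,1]$ with $\alpha:=\mathbb EZ_T(H)^{-s}<1$.

For $x\in H$, let $q_k(x)$ be the quenched probability that an individual of type $x$ at time $0$ has a line of descent whose types at times $T,2T,\dots,kT$ lie in $H$. Let $q_k'$ be the same function for the environment shifted by $T$.

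Let $N$ count the individuals of generation $T$ with type in $H$ which have such a line for $k$ further blocks. Set $g_j=M_{j,T}(\mathbf 1_Hq_k')$. The quenched mean of $N$ is $v=g_0(e)$. Since the offspring numbers are Poisson, the quenched mean of $N(N-1)$ is
$$\sum_{j<T}\sum_{y\in B_j}Z_j(y)g_j(y)^2\le v^2R,\qquad R=\sum_{j<T}\sum_{y\in B_j}Z_j(y)^{-1}.$$
Here we used $Z_j(y)g_j(y)\le v$. By A2, $\mathbb ER<\infty$. The second moment method gives $q_{k+1}(e)^{-1}\le v^{-1}+R$.

The ratio $v/Z_T(H)$ is a convex combination of the $q_k'(y)$, $y\in H$. These variables have the law of $q_k(e)$ and are independent of $\mathcal F_T$. By Jensen's inequality,
$$\mathbb E[q_{k+1}(e)^{-s}]\le\alpha\,\mathbb E[q_k(e)^{-s}]+\mathbb ER^s .$$
Since $q_0=1$, these expectations are bounded. Hence the decreasing limit of $q_k(e)$ is almost surely positive. ∎

Combining Proposition 5.1 with Theorem 2.1 gives the following result. It makes no assertion at the thresholds themselves.

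**Corollary 5.2.** *Assume A1 and A2. The thresholds for global and local survival are $z_{\rm glob}=e^{-\lambda}$ and $z_{\rm loc}=e^{-\lambda_{\rm loc}}$.*

*i) If $G$ is nonamenable, then $z_{\rm glob}<z_{\rm loc}$. For $z$ strictly between them, the population survives with positive probability, while the type $e$ almost surely occurs in only finitely many generations.*

*ii) If $G$ is amenable and A3 holds, then $z_{\rm glob}=z_{\rm loc}$.*
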